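# A short proof of Adachi's theorem on holomorphic functions on $(\mathbb D\times\mathbb D)/\Gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma=\mathbb D/\Gamma$ be a compact hyperbolic Riemann surface. Adachi proved that an explicit integral embeds the canonical ring of $\Sigma$ in every weighted Bergman space of $\Omega=\mathbb D^2/\Gamma$, with dense image in $\mathcal O(\Omega)$. We give a short proof that uses no $\bar\partial$-equation and no spectral theory. Integrability follows from a direct logarithmic bound, and density follows from averaging over rotations. The argument applies equally to compact ball quotients.

## 1. Introduction

Let $\mathbb D$ be the unit disk and $G=\operatorname{Aut}(\mathbb D)$. Let $\Sigma=\mathbb D/\Gamma$ be a compact Riemann surface of genus at least $2$, with deck group $\Gamma\subset G$. The group $G$ acts on points $p=(z,w)\in\mathbb D^2$ by $gp=(gz,gw)$. The quotient $\Omega=\mathbb D^2/\Gamma$ is a domain with Levi-flat boundary in a ruled surface. We identify $\mathcal O(\Omega)$ with the space of $\Gamma$-invariant holomorphic functions on $\mathbb D^2$.

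With $dA$ denoting Lebesgue measure, put
$$
\delta=1-\left|\frac{w-z}{1-\bar zw}\right|^2,\qquad dV=\frac{4\,dA(z)\,dA(w)}{|1-\bar zw|^4}.
$$
Both descend to $\Omega$. For $\alpha>-1$, the weighted Bergman space $A^2_\alpha(\Omega)$ consists of the $f\in\mathcal O(\Omega)$ with $\int_\Omega|f|^2\delta^\alpha\,dV<\infty$.

We identify a holomorphic $N$-differential $\psi(\tau)\,d\tau^{\otimes N}$ on $\mathbb D$ with its coefficient, so that $g^*\psi=(\psi\circ g)\,(g')^N$. The $\Gamma$-invariant ones form $H_N=H^0(\Sigma,K_\Sigma^{\otimes N})$. For a constant $\psi\in H_0$, let $I\psi=\psi$. For any holomorphic $N$-differential $\psi$ on $\mathbb D$ with $N\ge1$, let
$$
I\psi(z,w)=\frac1{\mathrm B(N,N)}\int_z^w\left(\frac{(w-\tau)(\tau-z)}{w-z}\right)^{N-1}\psi(\tau)\,d\tau, \tag{1}
$$
where $\mathrm B$ is the beta function. The integral does not depend on the path in $\mathbb D$. Its integrand is $\psi(\tau)\,d\tau^{\otimes N}/[w,\tau,z]^{\otimes(N-1)}$ in the notation of [A].

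**Theorem.** *The map $I$, extended linearly, is an injection*
$$
I:\bigoplus_{N\ge0}H_N\longrightarrow\bigcap_{\alpha>-1}A^2_\alpha(\Omega)
$$
*whose image is dense in $\mathcal O(\Omega)$ for the compact-open topology. More precisely:*

**(a)** *If $N\ge1$ and $\psi\in H_N$, then*
$$
|I\psi|\le\frac{M}{\mathrm B(N,N)}\log\frac2\delta,\qquad\text{where } M=\sup_{\tau\in\mathbb D}\,(1-|\tau|^2)^N|\psi(\tau)|<\infty .
$$

**(b)** *Every $f\in\mathcal O(\Omega)$ is the sum of a locally uniformly convergent series $\sum_{N\ge0}I\psi_N$ with $\psi_N\in H_N$.*

### Previous work

The first sentence of the theorem is the Main Theorem of Adachi [A]. He expands functions along the diagonal in a non-holomorphic coordinate, which gives an infinite system of $\bar\partial$-equations on $\Sigma$. He solves it with Green operators, shows that the solutions are eigenforms of the $\bar\partial$-Laplacians, and computes their norms. He then proves that the resulting series converges, that its sum is holomorphic, and that the sum equals (1). Density is proved with spectral projections.

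Lee and Seo [LS1] extended this method to compact quotients of the ball $\mathbb B^d$. In [LS2] they expressed the resulting operator as a volume integral in degrees $N\ge d+1$. The proofs known to me all follow this $\bar\partial$-scheme.

The integral (1) also belongs to the family of holographic operators of Kobayashi and Pevzner [KP]. Their inversion theorem concerns weighted square-integrable functions on the whole product of two half-planes, rather than $\Gamma$-invariant functions.

### What is new

The contribution is the proof in Section 2. We take (1) as the definition and replace the $\bar\partial$-scheme by two observations.

- The kernel in (1) cancels all but one power of the growth of $\psi$. This gives the pointwise bound (a), which I have not found in the literature.
- Averaging over rotations shows that $I(H_N)$ is orthogonal to every function vanishing to order $N+1$ on the diagonal. This gives (b), a form of density that is implicit in [A].

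Beyond elementary complex analysis, the proof uses only the fact that Haar measure on $G$ is bi-invariant. Formula (1) and the short verification in Step 1 are Adachi's. The averaging is an elementary form of the familiar orthogonality of different rotation weights in $L^2(\Gamma\backslash G)$ (cf. [GGP]). No result from these works is assumed.

Sections 3 and 4 are not needed for the theorem. They recover Adachi's minimality and norm statements, and they treat ball quotients by a line integral valid in every degree $N\ge 1$.

## 2. Proof of the theorem

Every $g\in G$ has the form $g(t)=(z+e^{i\theta}t)/(1+\bar ze^{i\theta}t)$ with $z=g0$. In these coordinates, Haar measure is
$$
dg=\frac{4\,dA(z)}{(1-|z|^2)^2}\,\frac{d\theta}{2\pi}.
$$
It is bi-invariant because $G\cong PSL_2(\mathbb R)$ is unimodular. It therefore descends to the compact space $X=\Gamma\backslash G$, where it is invariant under $g\mapsto gh$ for each $h\in G$.

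For $w=gt$ we have $\delta(z,w)=1-|t|^2$ and $dA(t)=(1-|z|^2)^2|1-\bar zw|^{-4}dA(w)$. Letting $z$ range over a fundamental domain of $\Gamma$, we get
$$
\int_\Omega F\,dV=\int_{\mathbb D}\int_X F(g0,gt)\,dg\,dA(t) \tag{2}
$$
for every nonnegative or integrable $F$ on $\Omega$.

### Step 1. Holomorphy and invariance

Let $N\ge1$. Integrating along the straight segment turns (1) into
$$
I\psi(z,w)=\frac{(w-z)^N}{\mathrm B(N,N)}\int_0^1 s^{N-1}(1-s)^{N-1}\,\psi\bigl(z+s(w-z)\bigr)\,ds. \tag{3}
$$
So $I\psi$ is holomorphic on all of $\mathbb D^2$.

If $g(x)=(ax+b)/(cx+d)$ with $ad-bc=1$, then $gx-gy=(x-y)/\bigl((cx+d)(cy+d)\bigr)$. Hence
$$
\frac{(gw-g\tau)(g\tau-gz)}{gw-gz}=g'(\tau)\,\frac{(w-\tau)(\tau-z)}{w-z}.
$$
Substituting $g\tau$ for $\tau$ in (1) now gives
$$
I\psi(gp)=I(g^*\psi)(p)\qquad(g\in G,\ p\in\mathbb D^2). \tag{4}
$$
In particular, $I\psi\in\mathcal O(\Omega)$ when $\psi\in H_N$.

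### Step 2. Growth

Let $\psi\in H_N$ with $N\ge1$. Recall that $|g'(\tau)|(1-|\tau|^2)=1-|g\tau|^2$ for $g\in G$. Thus $(1-|\tau|^2)^N|\psi(\tau)|$ descends to the compact surface $\Sigma$, and $M<\infty$. The same identity gives
$$
|g^*\psi(\tau)|\le M(1-|\tau|^2)^{-N}\le M(1-|\tau|)^{-N}\qquad(g\in G).
$$
By (4), (3) and the inequality $1-s\le1-s|t|$,
$$
|I\psi(g0,gt)|\le\frac{M|t|^N}{\mathrm B(N,N)}\int_0^1\frac{(1-s)^{N-1}}{(1-s|t|)^N}\,ds
\le\frac{M}{\mathrm B(N,N)}\int_0^1\frac{|t|\,ds}{1-s|t|}
=\frac{M}{\mathrm B(N,N)}\log\frac1{1-|t|}.
$$
Every point of $\mathbb D^2$ has the form $(g0,gt)$, and $1-|t|\ge\delta/2$ there. This proves (a).

The space $X$ has finite measure, and $(1-|t|^2)^\alpha\log^2(1-|t|)$ is integrable on $\mathbb D$ for $\alpha>-1$. So (2) gives $I\psi\in A^2_\alpha(\Omega)$ for every $\alpha>-1$. Constants lie in these spaces too, again by (2).

### Step 3. Leading terms and injectivity

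For $N\ge0$, let $V_N$ be the space of $f\in\mathcal O(\Omega)$ of the form $f=(w-z)^Nu$ with $u\in\mathcal O(\mathbb D^2)$. Define the leading term of such an $f$ by $\sigma_Nf(z)=u(z,z)$. Invariance of $f$ says that
$$
u(z,w)=\left(\frac{\gamma w-\gamma z}{w-z}\right)^Nu(\gamma z,\gamma w)\qquad(\gamma\in\Gamma).
$$
Letting $w\to z$ shows that $\sigma_Nf\in H_N$. The kernel of $\sigma_N:V_N\to H_N$ is $V_{N+1}$. By (3), and trivially when $N=0$,
$$
I\psi\in V_N\quad\text{and}\quad\sigma_N(I\psi)=\psi\qquad(\psi\in H_N). \tag{5}
$$

Consider a nonzero element of $\bigoplus H_N$, with lowest nonzero component $\psi_N$. Its image under $I$ lies in $V_N$ and has leading term $\psi_N\neq0$. Hence $I$ is injective.

### Step 4. Orthogonality

For $p\in\mathbb D^2$ and $f_1,f_2\in\mathcal O(\Omega)$, put
$$
[f_1,f_2]_p=\int_Xf_1(gp)\,\overline{f_2(gp)}\,dg .
$$

**Lemma.** *If $N\ge0$, $\psi\in H_N$ and $f\in V_{N+1}$, then $[f,I\psi]_p=0$ for every $p\in\mathbb D^2$.*

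*Proof.* For $p=(z,w)\in\mathbb D^2$ and $\tau\in\mathbb D$, define
$$
k(p,\tau)=\int_Xf(gp)\,\overline{g^*\psi(\tau)}\,dg .
$$
The integrand is a continuous function on $X$, since $f$ and $\psi$ are $\Gamma$-invariant. Replacing $g$ by $gh$ gives
$$
k(p,\tau)=\overline{h'(\tau)}^{\,N}\,k(hp,h\tau)\qquad(h\in G). \tag{6}
$$
Take $\tau=0$, let $h$ be the rotation by $\theta$, and average over $\theta$:
$$
k(p,0)=\int_X\left(\frac1{2\pi}\int_0^{2\pi}e^{-iN\theta}f\bigl(g(e^{i\theta}p)\bigr)\,d\theta\right)\overline{g^*\psi(0)}\,dg .
$$
The expression in parentheses is the $N$-th Taylor coefficient of $\zeta\mapsto f(g(\zeta z),g(\zeta w))$, which is holomorphic near $\overline{\mathbb D}$. This function is divisible by $(g(\zeta w)-g(\zeta z))^{N+1}$, hence by $\zeta^{N+1}$. So $k(p,0)=0$ for every $p$. Choosing $h$ with $h\tau=0$ in (6), we get $k\equiv0$.

For $N=0$ this is the assertion. For $N\ge1$, formulas (4) and (3) and Fubini's theorem give
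$$
[f,I\psi]_p=\frac{\overline{(w-z)}^{\,N}}{\mathrm B(N,N)}\int_0^1s^{N-1}(1-s)^{N-1}\,k\bigl(p,z+s(w-z)\bigr)\,ds=0.\qquad\square
$$

### Step 5. Density

Given $f\in\mathcal O(\Omega)$, remove its leading terms one at a time:
$$
r_0=f,\qquad\psi_n=\sigma_nr_n,\qquad r_{n+1}=r_n-I\psi_n .
$$
By (5) and induction, $r_n\in V_n$, $\psi_n\in H_n$, and
$$
f=I\psi_0+\dots+I\psi_{n-1}+r_n .
$$
Every term to the right of $I\psi_N$ lies in $V_{N+1}$. By the Lemma, the terms are therefore mutually orthogonal, and
$$
[f,f]_p=\sum_{N<n}[I\psi_N,I\psi_N]_p+[r_n,r_n]_p. \tag{7}
$$

For $0<\rho<1$, the open sets $\Omega_\rho=\{\delta>1-\rho^2\}$ exhaust $\Omega$. Each is relatively compact, being the image of $X\times\{|t|<\rho\}$ under $(g,t)\mapsto(g0,gt)$. Take $p=(0,t)$ in (7) and integrate over $|t|<\rho$. By (2),
$$
\int_{\Omega_\rho}|r_n|^2\,dV\le\int_{\Omega_\rho}|f|^2\,dV<\infty\qquad\text{for all }n.
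$$
By the mean value inequality and Montel's theorem, $(r_n)$ is a normal family. Since $r_n$ is divisible by $(w-z)^n$, every subsequential limit has zero Taylor series at $(0,0)$ and so vanishes identically. Hence $r_n\to0$ locally uniformly.

This proves (b), and with it density. The proof of the theorem is complete. $\blacksquare$

## 3. Minimality and exact norms

Adachi's method also shows that $I$ is a minimal $L^2$ extension operator and gives its exact norms. These facts follow quickly from Section 2. Write $\|f\|_\alpha^2=\int_\Omega|f|^2\delta^\alpha\,dV$, and for $\psi\in H_N$ put
$$
\|\psi\|^2=\int_X|g^*\psi(0)|^2\,dg=\int_\Sigma|\psi|^2(1-|z|^2)^{2N}\,\frac{4\,dA(z)}{(1-|z|^2)^2}.
$$
Let $(a)_m=a(a+1)\cdots(a+m-1)$.

**Proposition** (cf. [A]). *Let $\alpha>-1$.*

1. *For $\psi\in H_N$, the function $I\psi$ is the unique element of least norm $\|\cdot\|_\alpha$ among the $f\in V_N$ with $\sigma_Nf=\psi$.*
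2. *The space $A^2_\alpha(\Omega)$ is the orthogonal Hilbert sum of the spaces $I(H_N)$.*
3. *For $N\ge1$ and $\psi\in H_N$,*
$$
\|I\psi\|_\alpha^2=\pi\|\psi\|^2\sum_{m\ge0}\frac{(N)_m^2}{(2N)_m\,m!}\,\mathrm B(N+m+1,\alpha+1).
$$
4. *If $f\in\mathcal O(\Omega)$ lies in the Hardy space, that is, $\sup_{t\in\mathbb D}[f,f]_{(0,t)}<\infty$, then $f$ is constant.*

Up to the normalization of the two norms, the series in part 3 is Adachi's ${}_3F_2$ value.

*Proof.* By the Lemma and (2), $I(H_N)$ is orthogonal in $A^2_\alpha(\Omega)$ to $V_{N+1}\cap A^2_\alpha(\Omega)$. This gives part 1 and the orthogonality in part 2. For $f\in A^2_\alpha(\Omega)$, integrating (7) gives $\sum_N\|I\psi_N\|_\alpha^2\le\|f\|_\alpha^2$. So the series in (b) also converges in norm, which completes part 2.

For part 3, write $g^*\psi(\tau)=\sum_m a_m(g)\tau^m$. By the bound in Step 2, this converges uniformly for $g\in X$ and $\tau$ in a compact subset of $\mathbb D$. In the definition of $\|\psi\|$, replace $g$ by $gh$, where $h0=\tau$. This yields
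$$
\int_X|g^*\psi(\tau)|^2\,dg=\|\psi\|^2(1-|\tau|^2)^{-2N}.
$$
Comparing coefficients of $\tau^m\bar\tau^l$ shows that the $a_m$ are orthogonal in $L^2(X)$, with squared norms $\|\psi\|^2(2N)_m/m!$. By (4) and (3),
$$
I\psi(g0,gt)=\sum_{m\ge0}\frac{(N)_m}{(2N)_m}\,a_m(g)\,t^{N+m}.
$$
Consequently
$$
[I\psi,I\psi]_{(0,t)}=\|\psi\|^2\sum_{m\ge0}\frac{(N)_m^2}{(2N)_m\,m!}\,|t|^{2N+2m}. \tag{8}
$$
Integrating against $(1-|t|^2)^\alpha\,dA(t)$ gives part 3.

The coefficients in the sum in (8) are asymptotic to $1/(m\,\mathrm B(N,N))$. So (8) is unbounded as $|t|\to1$ unless $\psi=0$. By (7), a function in the Hardy space therefore has $\psi_N=0$ for all $N\ge1$, and it is constant by (b). $\square$

## 4. Ball quotients

Now let $G=\operatorname{Aut}(\mathbb B^d)$, let $\Gamma\subset G$ be a torsion-free cocompact lattice, and put $\Sigma=\mathbb B^d/\Gamma$ and $\Omega=(\mathbb B^d\times\mathbb B^d)/\Gamma$. Set
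$$
\delta=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle w,z\rangle|^2},\qquad dV=\frac{dA(z)\,dA(w)}{|1-\langle w,z\rangle|^{2d+2}}.
$$
An element of $H_N=H^0(\Sigma,S^NT_\Sigma^*)$ is a holomorphic function $\psi(x;v)$ on $\mathbb B^d\times\mathbb C^d$, homogeneous of degree $N$ in $v$, that is $\Gamma$-invariant for the action $g^*\psi(x;v)=\psi(gx;g'(x)v)$. Let $I$ be the identity on constants, and for $N\ge1$ define
$$
I\psi(z,w)=\frac1{\mathrm B(N,N)}\int_0^1s^{N-1}(1-s)^{N-1}\,\psi\bigl(z+s(w-z);\,w-z\bigr)\,ds. \tag{9}
$$
Let $|v|_x$ be the $G$-invariant Hermitian norm on tangent vectors that is Euclidean at $x=0$.

**Theorem for the ball.** *The theorem of Section 1, including (a) and (b), holds in this setting with $M=\sup\{|\psi(x;v)|:|v|_x=1\}$.*

This gives the extension theorem of Lee and Seo, as stated in the introduction of [LS2], with an explicit formula in every degree.

*Proof.* We go through the changes to Section 2.

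*Formula (2).* The group $G=PU(d,1)$ is unimodular. Normalize its Haar measure to project to $(1-|z|^2)^{-d-1}dA(z)$ under $g\mapsto z=g0$. For $w=gt$, the standard identities [R, §2.2] give $\delta(z,w)=1-|t|^2$ and
$$
dA(t)=(1-|z|^2)^{d+1}|1-\langle w,z\rangle|^{-2d-2}\,dA(w).
$$
So (2) holds with $\mathbb B^d$ in place of $\mathbb D$.

*Step 1.* Holomorphy is clear from (9). Each $g\in G$ has the form $L/\ell$, where $L$ is an affine map and $\ell$ is an affine function without zeros on $\mathbb B^d$. With $\lambda=\ell(w)/\ell(z)$, it follows that
$$
g\bigl(z+s(w-z)\bigr)=gz+m(s)(gw-gz),\qquad m(s)=\frac{\lambda s}{1-s+\lambda s}.
$$
Differentiating in $s$ and using $s(1-s)m'=m(1-m)$, we obtain
$$
I(g^*\psi)(z,w)=\frac1{\mathrm B(N,N)}\int m^{N-1}(1-m)^{N-1}\,\psi\bigl(gz+m(gw-gz);\,gw-gz\bigr)\,dm .
$$
The path runs from $0$ to $1$ in the convex set $\{m\in\mathbb C:gz+m(gw-gz)\in\mathbb B^d\}$. Cauchy's theorem gives (4).

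*Step 2.* Compactness of $\Sigma$ gives $M<\infty$. Since $|v|_x\le|v|/(1-|x|^2)$, we have $|g^*\psi(st;t)|\le M|t|^N(1-s|t|)^{-N}$. The rest of the estimate is unchanged.

*Step 3.* Let $V_N$ consist of the $f\in\mathcal O(\Omega)$ with $f(z,z+v)=O(|v|^N)$ for each $z$. Let $\sigma_Nf(z;v)$ be the Taylor term of degree $N$ in $v$. It lies in $H_N$ because $\gamma(z+v)=\gamma z+\gamma'(z)v+O(|v|^2)$. Formula (9) gives (5).

*Step 4.* Put $k(p;x,v)=\int_Xf(gp)\,\overline{g^*\psi(x;v)}\,dg$. Right invariance gives $k(p;x,v)=k(hp;hx,h'(x)v)$ for $h\in G$. The scalar rotations belong to $G$, so
$$
k(p;0,v)=e^{-iN\theta}\,k(e^{i\theta}p;0,v).
$$
For $f\in V_{N+1}$ we again have $f(g(\zeta p))=O(\zeta^{N+1})$. Averaging over $\theta$ gives $k(p;0,v)=0$, and transitivity gives $k\equiv0$. The Lemma follows from (4) and (9).

*Step 5* is unchanged, since $r_n\in V_n$ vanishes to order at least $n$ at the origin. $\square$
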